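\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z/2}
\newcommand{\xr}{X(\rr)}
\newcommand{\pr}{\pp^1(\rr)}
\newcommand{\chiox}{\chi(\mathcal O_X)}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{exemple}[equation]{Example}

\begin{document}

\title[Real jacobian elliptic surfaces]{Topological types of real jacobian\\ elliptic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bihan--Mangolte classification of the real parts of real regular jacobian elliptic surfaces. One explicit equation and one product of polynomials replace combinatorial patchworking and dessins d'enfants.
\end{abstract}

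\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14P25 14J27
\par\medskip\noindent
\textit{Keywords:} real elliptic surface, Weierstrass equation, discriminant
\end{quote}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{real jacobian elliptic surface} is a nonsingular projective surface $X$ with a relatively minimal elliptic fibration $\pi\colon X\to\pp^1$ and a section, all defined over $\rr$. We write $\sigma$ for the complex conjugation of $X$ and $\xr$ for its fixed locus. The \emph{topological type} of $X$ is the homeomorphism class of $\xr$. The surface is \emph{regular}, that is $H^1(X,\mathcal O_X)=0$, exactly when $k=\chiox$ is positive. The integer $k$ then determines the complex deformation family \cite{Kas}.

For $k=1$ and $k=2$ these surfaces are rational and K3 respectively, and their real parts belong to the classical lists of Comessatti, Kharlamov and Nikulin, see \cite{DK,Si}. For arbitrary $k$, Silhol \cite{Si} described the real singular fibres. Kharlamov bounded the first Betti number of $\xr$, Mangolte \cite{Ma} showed that this bound is sharp, and Akriche and Mangolte \cite{AM} bounded the number of components. Bihan and Mangolte \cite{BM} then found all the topological types. The aim of this note is to give a simpler proof of their theorem.

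Let $S$ be the sphere, $S_l$ the orientable surface of genus $l$, and $V_n$ the connected sum of $n$ projective planes. Given $k$, put
$$
G_l=S_l\ \text{ if $k$ is even},\qquad G_l=V_{2l}\ \text{ if $k$ is odd},\qquad G_0=S .
$$
A \emph{Morse simplification} either deletes a spherical component or replaces a component $G_{l+1}$ by $G_l$. A topological type occurring for a given $k$ is \emph{extremal} if it is not a Morse simplification of another type occurring for the same $k$. Betti numbers are taken with coefficients in $\zz$. One calls $X$ an \emph{$(M-d)$-surface} if the total Betti numbers of $X$ and $\xr$ differ by $2d$.

\begin{theo}[Bihan--Mangolte]\label{T:main}
Let $k\ge1$. Real regular jacobian elliptic surfaces with $\chiox=k$ have exactly the following extremal topological types:
\begin{enumerate}
\item the $M$-surfaces $G_{5k-4\lambda}\sqcup(k+4\lambda-1)S$, for $0\le\lambda\le k$;
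\item the $(M-2)$-surfaces $G_{5k-4\lambda-3}\sqcup(k+4\lambda)S$, for $0\le\lambda\le k-1$;
\item $G_1\sqcup G_1$.
\end{enumerate}
A topological type occurs for such a surface if and only if it has first Betti number at least $2$ and is obtained from one of these by a sequence, possibly empty, of Morse simplifications.
\end{theo}

We call $G_1\sqcup G_1$ the \emph{exceptional type}. For integers $a,b\ge0$, we call $G_{b+1}\sqcup aS$ the \emph{type $(a,b)$}, and we order such pairs coordinatewise. The types in (1) and (2) are then
$$
M_\lambda=(k-1+4\lambda,\;5k-1-4\lambda),\qquad
M'_\lambda=(k+4\lambda,\;5k-4-4\lambda).
$$

Most of the work in \cite{BM} concerns existence. Extremal trigonal curves are built there by Viro's combinatorial patchworking \cite{Vi}. Their ovals are then removed one at a time by deforming dessins d'enfants, following Orevkov \cite{Or}, and the uniformization theorem turns the deformed graphs back into curves. Dessins are also the main tool of Degtyarev, Itenberg and Kharlamov \cite{DIK}, who treat the finer problem of deformation classes of $M$- and $(M-1)$-surfaces.

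Here each type is constructed directly, so no oval has to be removed. The equation
\begin{equation}\label{E:family}
y^2=x^3+A(u)\,x^2+t\,B(u)\,x+t^3A(u),\qquad 0<t\ll1,
\end{equation}
gives every type below $M_0$, $M_k$ or some $M'_\lambda$, according to the position of the real zeros of $A$ and $B$. Each remaining type $(a,b)$ is obtained from two of these equations by multiplying their Weierstrass coefficients. In both steps one only has to locate the real zeros of a polynomial in one variable.

Both steps have predecessors. The branch curve of (\ref{E:family}) is a small perturbation, in the manner of Harnack, of the reducible curve $x(x^2+Ax+tB)=0$. The product is an algebraic counterpart of the gluing of dessins introduced by Orevkov and developed in \cite{DIK} under the name of junction.

For the restrictions we use, as in \cite{BM}, the general theory of elliptic surfaces, the Smith inequality and the classical congruences modulo $16$. The two bounds specific to the problem, $a\le5k-1$ and $b\le5k-1$, are quoted in \cite{BM} from \cite{AM,Ma}. We prove both. For $b$ we give a condensed form of Kharlamov's argument, as recorded in \cite{AM}, whose idea goes back to Arnold \cite{Ar}. For $a$, the proof in \cite{AM} first deforms $X$ to a surface with nodal real singular fibres. We apply the mean value theorem instead, and no deformation is needed.

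Section~\ref{S:restrict} contains the restrictions. Section~\ref{S:disc} explains how to read the type from the discriminant. The constructions and the proof of Theorem~\ref{T:main} are in Section~\ref{S:constr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Restrictions on real jacobian elliptic surfaces}\label{S:restrict}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a real jacobian elliptic surface with $\chiox=k\ge1$. No assumption is made on its fibres $X_u=\pi^{-1}(u)$. We use the following standard facts. For (A)--(C) see \cite{FM,Mi}, and \cite[Chap.~VII]{Si} for Weierstrass models over $\rr$. For (D) see \cite{DK} or \cite[Chap.~II]{Si}.

\smallskip
(A) Contracting the fibre components which miss the section gives the Weierstrass model
\begin{equation}\label{E:weier}
y^2=x^3-3p(u)\,x+q(u),\qquad \Delta=4p^3-q^2\not\equiv0,
\end{equation}
where $p,q\in\rr[u]$ have degrees at most $4k$ and $6k$. We regard $p,q,\Delta$ as binary forms of the even degrees $4k,6k,12k$, so their signs are defined on all of $\pr$. Conversely, if $\Delta$ has $12k$ distinct complex zeros, then (\ref{E:weier}) defines a nonsingular real jacobian elliptic surface with $\chiox=k$, whose singular fibres are nodal cubics.

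\smallskip
(B) The components of a singular fibre are rational. Form a graph whose vertices are the components and the singular points of the reduced fibre, with one edge for each local branch at a singular point. By Kodaira's list, this graph is a tree if the Weierstrass cubic is cuspidal. If the cubic is nodal, the fibre is reduced and nodal, and the graph is a cycle. In that case the two edges at the component meeting the section correspond to the two branches of the cubic at its node.

\smallskip
(C) The surface $X$ is simply connected. It has topological Euler characteristic $12k$, signature $-8k$ and $h^{1,1}=10k$. The real $2$-form $du\wedge dx/y$ has divisor $(k-2)X_\infty$.

\smallskip
(D) Every nonsingular real projective surface is an $(M-d)$-surface for some integer $d\ge0$ (Smith). The Euler characteristic of its real part is congruent modulo $16$ to its signature if $d=0$ (Rokhlin), and to its signature $\pm2$ if $d=1$ (Gudkov--Krakhnov, Kharlamov).

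\medskip
On the part of $\pr$ where $p>0$, define the function
$$
\varphi=q/p^{3/2}.
$$
A smooth real fibre has two real circles if $\Delta>0$, that is if $p>0$ and $|\varphi|<2$. It has one real circle if $\Delta<0$. A real nodal cubic (\ref{E:weier}) has the form $y^2=(x-\rho)^2(x+2\rho)$, with $p=\rho^2>0$ and $q=2\rho^3$. If $q>0$, the node has two real branches. If $q<0$, the node is a solitary real point and $\varphi=-2$.

The next lemma can be read from the tables of \cite[Chap.~VII]{Si}. We give a direct proof.

\begin{lem}\label{L:fibre}
Suppose that $X_u(\rr)$ is disconnected. Then $p(u)>0$, and $X_u(\rr)$ consists of a circle meeting the section and one other component $Z_u$, which is a circle or a point. The map $\pi\colon\xr\to\pr$ is a submersion along these circles. If $Z_u$ is a point, it is a nondegenerate local extremum of this map, and $\varphi(u)=-2$.
\end{lem}

\begin{proof}
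This is clear for a smooth fibre. For a singular fibre, $\sigma$ acts on the graph of (B) and fixes the component $F_0$ which meets the section. Every real point of the fibre belongs to a fixed vertex, and every fixed edge is a real branch. Moreover, the normalization of an invariant component has a circle or the empty set as its real part. Hence $X_u(\rr)$ is connected whenever the fixed subgraph is connected.

The fixed subgraph of a tree is connected. So our graph is a cycle, and $\sigma$ is the reflection fixing only $F_0$ and the opposite vertex. It exchanges the two edges at $F_0$. Therefore the cubic has a solitary node, $p(u)>0$ and $\varphi(u)=-2$, and $F_0$ contributes a circle of smooth points of the fibre. The two edges at the opposite vertex are also exchanged. If this vertex is a component, it contributes a second circle of smooth points. If it is a node, then its branches are conjugate, and $\pi$ has the local form $\pm(z_1^2+z_2^2)$ there.
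\end{proof}

\begin{prop}\label{P:shape}
One of the following holds.
\begin{enumerate}
\item The map $\pi\colon\xr\to\pr$ is a submersion whose fibres are pairs of circles, and $X$ has the exceptional type.
\item The surface $X$ has type $(a,b)$ for some $a,b\ge0$. The $a$ spheres project onto pairwise disjoint closed arcs of $\pr$. The real fibres over such an arc are disconnected, and $Z_u$ is a point exactly at its two ends.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_0$ be the component of $\xr$ containing the real part of the section, and let $N$ be any other component. The fibre of $N$ over $u\in\pi(N)$ is $Z_u$. By Lemma~\ref{L:fibre} and the compactness of $N$, the point $u$ is interior to $\pi(N)$ if and only if $Z_u$ is a circle. If $\pi(N)=\pr$, it follows that $\xr=N_0\sqcup N$ and that both components are circle bundles over $\pr$. Otherwise $\pi(N)$ is a closed arc, and $\pi|_N$ is a Morse function with exactly two critical points, so $N$ is a sphere. Different spheres have disjoint images, because a real fibre has at most two components.

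For orientability we argue as in \cite{Ma}. Choose the coordinate $u$ so that $X_\infty$ is smooth. The form in (C) orients $\xr\setminus X_\infty$, and this orientation extends across $X_\infty(\rr)$ if $k$ is even. If $k$ is odd, a loop crossing $X_\infty(\rr)$ once reverses orientation. Such a loop exists in $N_0$ and in any circle bundle over $\pr$. So in the first case $\xr=G_1\sqcup G_1$.

In the remaining case, the first Betti number of $N_0$ is even by (C) and (D). It is nonzero, since the section meets a circle of a smooth fibre transversally at one point. Thus $N_0=G_{b+1}$ with $b\ge0$.
\end{proof}

A real part of type $(a,b)$ has Euler characteristic $2(a-b)$ and total Betti number $2(a+b)+4$.

\begin{prop}\label{P:bounds}
If $X$ has type $(a,b)$, then $a\le5k-1$ and $b\le5k-1$.
\end{prop}

\begin{proof}
For the first bound, assume $a\ge1$ and place $\infty$ outside the $a$ arcs of Proposition~\ref{P:shape}. On each arc $p>0$. The function $\varphi$ equals $-2$ at both ends, and exceeds $-2$ wherever the fibre is smooth. So $\varphi'$ is positive at some point of the arc and negative at a later one. Now
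$$
\varphi'=\frac{W}{2p^{5/2}},\qquad\text{where}\quad W=2pq'-3p'q .
$$
Hence the polynomial $W$ changes sign at least $2a-1$ times.\footnote{The polynomial $W$ detects the critical points of the $j$-invariant. Counting these is a familiar device, both for dessins \cite{DIK,Or} and in the study of $p^3-q^2$ \cite{St}.} The terms of degree $10k-1$ in $W$ cancel, so $2a-1\le10k-2$. This gives $a\le5k-1$.

For the second bound, write $H^2(X,\rr)=P\oplus H$, where $P$ and $H$ are the real parts of $H^{2,0}\oplus H^{0,2}$ and $H^{1,1}$. The involution $\sigma^*$ preserves $P$ and $H$. Its trace on $P$ is zero, because it exchanges $H^{2,0}$ and $H^{0,2}$. By the Lefschetz formula, its trace on $H$ is $\chi(\xr)-2=2(a-b)-2$. Since $\dim H=10k$, the invariant subspace $H^+\subset H$ has dimension $5k-1+a-b$.

The $a$ spheres are disjoint and have self-intersection $-2$, since multiplication by $\sqrt{-1}$ identifies their tangent and normal bundles with opposite orientations. Their dual classes are $\sigma^*$-invariant and span a negative definite subspace of dimension $a$. As $P$ is positive definite, this subspace projects injectively to $H^+$. Thus $a\le5k-1+a-b$.
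\end{proof}

\begin{prop}\label{P:list}
If $X$ has type $(a,b)$, then $(a,b)\le M_\lambda$ for some $0\le\lambda\le k$, or $(a,b)\le M'_\lambda$ for some $0\le\lambda\le k-1$.
\end{prop}

\begin{proof}
By (C) and (D), $X$ is an $(M-d)$-surface with $d=6k-2-a-b\ge0$. If $d>2$, enlarge the pair $(a,b)$, keeping $a,b\le5k-1$, until $d=2$. Now write
$$
a=k-1+4\lambda-i,\qquad b=5k-1-4\lambda-(d-i),
$$
with integers $\lambda$ and $0\le i\le3$. The bounds $a,b\le5k-1$ read $i-d\le4\lambda\le4k+i$, so $0\le\lambda\le k$. If $i\le d$, then $(a,b)\le M_\lambda$. We have $2(a-b)\equiv-8k+2d-4i \pmod{16}$, so the congruences of (D) force $i\le d$ when $d\le1$. The only case left is $d=2$, $i=3$. Then $\lambda\ge1$ and $(a,b)=M'_{\lambda-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discriminants and real elliptic surfaces}\label{S:disc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

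Consider real polynomials $p,q$ of degrees at most $4k,6k$. The condition that $\Delta=4p^3-q^2$ have $12k$ distinct complex zeros is Zariski open, and $(u^{4k},1)$ satisfies it. So any $(p,q)$ satisfies it after an arbitrarily small real perturbation, and then defines a surface by (A).

\begin{exemple}\label{Ex:exc}
Perturb $p=(1+u^2)^{2k}$, $q=0$. Then $\Delta>0$ on $\pr$, so all real fibres are smooth and have two circles. By Proposition~\ref{P:shape}, the surface has the exceptional type.
\end{exemple}

We call $(p,q)$ a \emph{nodal pair of level $k$} if $\Delta$ has zeros on $\pr$ and all of them are simple. At such a zero $q\ne0$. We call the zero \emph{solitary} if $q<0$ and \emph{crossing} if $q>0$. The set $\{\Delta\ge0\}\subset\pr$ is a disjoint union of closed arcs. Such an arc is
\begin{itemize}
\item a \emph{sphere arc} if both of its ends are solitary;
\item a \emph{handle arc} if both of its ends are crossing;
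\item a \emph{zigzag} otherwise (the word is taken from \cite{DIK}).
\end{itemize}
The pair has \emph{type $(a,b)$} if it has $a$ sphere arcs and $b$ handle arcs. Replacing $q$ by $-q$ exchanges $a$ and $b$. The following count is essentially that of \cite[\S3]{AM}.

\begin{lem}\label{L:pair}
If there is a nodal pair of level $k$ and type $(a,b)$, then there is a real jacobian elliptic surface of type $(a,b)$ with $\chiox=k$.
\end{lem}

\begin{proof}
A small perturbation does not change the type of a nodal pair. We may therefore assume that the pair defines a surface $X$ whose singular fibres are nodal cubics. One of these fibres is real, so we are in case (2) of Proposition~\ref{P:shape}. That proposition shows that each sphere of $\xr$ projects onto a sphere arc. Conversely, over a sphere arc the circles $Z_u$ shrink to a point at both ends, and so sweep out a sphere. Hence $X$ has type $(a,b')$ for some $b'$.

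The real part of a fibre has Euler characteristic $1$ over a solitary zero, $-1$ over a crossing zero, and $0$ elsewhere. Summing over the ends of the arcs gives $\chi(\xr)=2a-2b$. Thus $b'=b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructions}\label{S:constr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An explicit family}

Let $A,B\in\rr[u]$ have degrees exactly $2k$ and $4k$. Assume that both have real zeros, possibly multiple, and that
\begin{equation}\label{E:hyp}
B>0\ \text{ at every real zero of }A .
\end{equation}
The substitution $x\mapsto x-A/3$ puts (\ref{E:family}) in the form (\ref{E:weier}), with
\begin{equation}\label{E:pq}
9p=A^2-3tB,\qquad 27q=A\,(2A^2-9tB+27t^3).
\end{equation}

\begin{lem}\label{L:family}
For small $t>0$, the pair \eqref{E:pq} is a nodal pair of level $k$. The arcs of $\{\Delta\ge0\}$ are obtained by slightly shortening the arcs into which the real zeros of $AB$ cut $\pr$. Their nature is given by the following table.
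\begin{center}
\smallskip
\begin{tabular}{l|c|c}
ends of the arc & $A>0$ on the arc & $A<0$ on the arc\\ \hline
two zeros of $A$ & sphere arc & handle arc\\
two zeros of $B$ & handle arc & sphere arc\\
one zero of each & zigzag & zigzag
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
The discriminant of the cubic in (\ref{E:family}) is $27\Delta=t^2D$, where
$$
D(u,t)=A^2B^2-4t\,(A^4+B^3)+18t^2A^2B-27t^4A^2 .
$$
For small $t$, this form is positive on $\pr$ outside given neighbourhoods of the real zeros of $AB$. Let $u_0$ be one of these zeros. By (\ref{E:hyp}), $A^4+B^3>0$ at $u_0$, so $\partial D/\partial t<0$ at $(u_0,0)$. By the implicit function theorem, near this point $D$ is the product of a positive analytic function and $\theta(u)-t$, where $\theta$ is analytic and
\begin{equation}\label{E:theta}
\theta(u)\sim\frac{A^2B^2}{4(A^4+B^3)}\qquad\text{as }u\to u_0 .
\end{equation}
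The function $\theta$ vanishes at $u_0$ to even order, with positive leading coefficient. So for small $t>0$, $\Delta$ has exactly two real zeros near $u_0$. They are simple, they lie on opposite sides of $u_0$, and $\Delta<0$ between them.

It remains to find the sign of $q$ at these two zeros, where $t=\theta(u)$. If $B(u_0)=0$, the last factor in (\ref{E:pq}) tends to $2A(u_0)^2>0$, so $q$ has the sign of $A$. If $A(u_0)=0$, then $A^2/t\to4B(u_0)$ by (\ref{E:theta}). The same factor divided by $t$ then tends to $-B(u_0)<0$, so $q$ has the sign of $-A$. This gives the table.
\end{proof}

\begin{prop}\label{P:family}
Let $a,b\ge0$. There is a nodal pair of level $k$ and type $(a,b)$ which has a zigzag in each of the following cases:
\begin{enumerate}
\item $(a,b)\le M_k=(5k-1,k-1)$ or $(a,b)\le M_0=(k-1,5k-1)$;
\item $(a,b)\le M'_\lambda$ with $0\le\lambda\le k-1$.
\end{enumerate}
\end{prop}

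\begin{proof}
Let $0\le r\le k$ and $1\le s\le k$. Choose $A$ of degree $2k$ whose real zeros cut $\pr$ into $r$ arcs where $A>0$ and $s$ arcs where $A<0$. This takes $2\min(r,s)$ simple real zeros and $|r-s|$ double ones. The other $2k-2\max(r,s)$ zeros are chosen nonreal.

Mark $n\ge1$ finite points inside one negative arc, and $m\ge0$ finite points inside one positive arc, where $\lceil n/2\rceil+\lceil m/2\rceil\le2k$ and $m=0$ if $r=0$. Choose $B$ of degree $4k$ whose real zeros are exactly the marked points. We take these zeros simple, except for one double zero in each group of odd size. Then $B$ has constant sign outside the two arcs. We make this sign positive, so that (\ref{E:hyp}) holds.

By Lemma~\ref{L:family}, the marked negative arc gives $n-1$ sphere arcs and two zigzags. If $m\ge1$, the marked positive arc gives $m-1$ handle arcs and two zigzags. Every unmarked positive arc gives a sphere arc, and every unmarked negative arc gives a handle arc.

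(1) Take $m=0$ and $1\le n\le4k$. The type is $(r+n-1,\,s-1)$, which runs through all pairs $\le M_k$. Changing the sign of $q$ gives all pairs $\le M_0$.

(2) Take $r\ge1$, $1\le n\le4\lambda+2$ and $1\le m\le4k-4\lambda-2$. The type is $(r+n-2,\,s+m-2)$, which runs through all pairs $\le M'_\lambda$.
\end{proof}

\subsection{Gluing by multiplication}

\begin{lem}\label{L:glue}
For $i=1,2$, let $(p_i,q_i)$ be a nodal pair of level $k_i$ and type $(a_i,b_i)$ which has a zigzag. Then there is a nodal pair of level $k_1+k_2$ and type
$$
(a_1+a_2+1,\;b_1+b_2+1).
$$
\end{lem}

\begin{proof}
On a zigzag, $p_i>0$ and $q_i/p_i^{3/2}$ takes all values between $-2$ and $2$. By a real projective change of $u$, move a point of the zigzag where this value is $1$ to $\infty$. After replacing $(p_i,q_i)$ by $(c^2p_i,c^3q_i)$ for a suitable $c>0$, the polynomials $p_i$ and $q_i$ are monic of degrees $4k_i$ and $6k_i$. The smallest and largest real zeros of $\Delta_i=4p_i^3-q_i^2$ are now the ends of the zigzag, so one is solitary and the other is crossing. Replacing $u$ by $-u$ where necessary, we arrange that the largest zero of $\Delta_1$ and the smallest zero of $\Delta_2$ are solitary. For large $T$, put
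$$
p(u)=p_1(u)\,p_2(u-T),\qquad q(u)=q_1(u)\,q_2(u-T).
$$

Fix $R$ such that $q_i^2<2p_i^3$ for $|u|\ge R$ and $i=1,2$. Multiplying these inequalities shows that $\Delta=4p^3-q^2$ is positive outside the intervals $|u|<R$ and $|u-T|<R$. It is also positive at $\infty$, because $p$ and $q$ are monic.

As $T\to\infty$, the polynomials $T^{-4k_2}p$, $T^{-6k_2}q$ and $T^{-12k_2}\Delta$ converge coefficientwise to $p_1$, $q_1$ and $\Delta_1$. So for large $T$, the zeros of $\Delta$ in the first interval are simple and correspond bijectively to the real zeros of $\Delta_1$, in the same order and with the same signs of $q$. In the same way, the zeros in the second interval reproduce those of $\Delta_2$.

Thus $(p,q)$ is a nodal pair. It has all the arcs of the two given pairs, except that the two zigzags through $\infty$ are replaced by two new arcs. The arc joining the two intervals has two solitary ends, and the arc through $\infty$ has two crossing ends.
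\end{proof}

\begin{prop}\label{P:M}
Let $a,b\ge0$ and $(a,b)\le M_\lambda$, with $0\le\lambda\le k$. Then there is a nodal pair of level $k$ and type $(a,b)$.
\end{prop}

\begin{proof}
If $\lambda\in\{0,k\}$ or $ab=0$, this is Proposition~\ref{P:family}(1). Otherwise put $\mu=k-\lambda$. Since
$$
M_\lambda=(5\lambda-1,\;\lambda-1)+(\mu-1,\;5\mu-1)+(1,1),
$$
we can write $(a-1,b-1)$ as the sum of two nonnegative pairs $(a_1,b_1)\le(5\lambda-1,\lambda-1)$ and $(a_2,b_2)\le(\mu-1,5\mu-1)$. Proposition~\ref{P:family}(1) realizes these at levels $\lambda$ and $\mu$, with zigzags. Now apply Lemma~\ref{L:glue}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

By Propositions~\ref{P:shape} and~\ref{P:list}, a surface with $\chiox=k$ has either the exceptional type or a type $(a,b)$ lying below some $M_\lambda$ or $M'_\lambda$. All these types occur, by Example~\ref{Ex:exc}, Propositions~\ref{P:family} and~\ref{P:M}, and Lemma~\ref{L:pair}.

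Consider the Morse simplifications which leave the first Betti number at least $2$. Applied to a type $(a,b)$, they lower $a$ or $b$ by one. Applied to the exceptional type, they give the type $(1,0)$, which lies strictly below $M_k$. This proves the last assertion of the theorem.

The exceptional type is extremal, since no other type has two nonspherical components. The other extremal types are the maximal pairs $(a,b)$. Along the sequence $M_0,M'_0,M_1,\dots,M'_{k-1},M_k$, the first coordinate strictly increases and the second strictly decreases. So the maximal pairs are exactly the members of this sequence. Finally, $a+b$ equals $6k-2$ for $M_\lambda$ and $6k-4$ for $M'_\lambda$, so the corresponding surfaces are $M$-surfaces and $(M-2)$-surfaces respectively. \qed

\end{document}
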